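\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mi}[1]{\mathit{#1}}
\newcommand{\Con}{\ms{Con}}
\newcommand{\Sub}{\ms{Sub}}
\newcommand{\Ty}{\ms{Ty}}
\newcommand{\Tm}{\ms{Tm}}
\newcommand{\U}{\ms{U}}
\newcommand{\El}{\ms{El}}
\newcommand{\Id}{\ms{Id}}
\newcommand{\Eq}{\ms{Eq}}
\newcommand{\Set}{\ms{Set}}
\newcommand{\Prop}{\ms{Prop}}
\newcommand{\Dom}{\ms{Dom}}
\newcommand{\syn}{\ms{syn}}
\newcommand{\id}{\ms{id}}
\newcommand{\refl}{\ms{refl}}
\newcommand{\emb}{\ms{emb}}
\newcommand{\tup}{\ms{tup}}
\newcommand{\inn}{\ms{in}}
\newcommand{\out}{\ms{out}}
\newcommand{\hd}{\ms{hd}}
\newcommand{\A}{\ms{A}}
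\newcommand{\D}{\ms{D}}
\renewcommand{\S}{\ms{S}}
\newcommand{\K}{\ms{K}}
\newcommand{\T}{\ms{T}}
\newcommand{\E}{\ms{E}}
\newcommand{\Pie}{\Pi^{\ms{ext}}}
\newcommand{\Piinf}{\Pi^{\ms{inf}}}
\newcommand{\appe}{\ms{app^{ext}}}
\newcommand{\appinf}{\ms{app^{inf}}}
\newcommand{\laminf}{\ms{lam^{inf}}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\ext}{\triangleright}
\newcommand{\ra}{\rightarrow}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\el}[1]{\lfloor #1\rfloor}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\atom}[1]{\ulcorner #1\urcorner}

\title{Infinitary Quotient Inductive-Inductive Types\\ with Sort Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kov\'acs and Kaposi gave semantics and a term model construction for large and
infinitary quotient inductive-inductive types (QIITs), and left the addition of
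sort equations open. Such equations call for strict semantics, while infinitary
functions and recursive equations seem to preserve limits only weakly. We treat
all of these features together. From the same assumption as theirs, we
construct initial algebras in $\Set$, with large elimination, for all signatures
with equations between declared sorts. We then allow arbitrary sort equations,
including those between infinitary function types and identity types. With
propositional extensionality, there is a single universe in which these type
formers preserve finite limits strictly, and in which every signature has a
finitely complete category with families (CwF) of algebras with an initial
object. Finally, we show that the unrestricted existence theorem for $\Set$
itself is independent of the metatheory. It holds, with no increase of universe
level, in the set-theoretic model with trace-encoded functions, and it fails for
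other encodings.
\end{abstract}

\section{Introduction}

This paper extends the existence theorem for infinitary QIITs of Kov\'acs and
Kaposi \cite{kk} to signatures which may equate sorts. Sort equations belong to
Cartmell's generalized algebraic theories \cite{gat}, and are used to specify
Russell-style universes \cite{sterling}. With levels omitted, such a universe is
given by
\[
  \mi{Univ} : \mi{Ty}\,\Gamma
  \qquad\qquad
  \mi{russell} : \mi{Tm}\,\Gamma\,\mi{Univ} = \mi{Ty}\,\Gamma .
\]
Both sides of this equation are declared sorts applied to indices. We call such
an equation \emph{neutral}. Infinitary signatures also have compound sorts, so
they admit further equations, like the last one in this fragment:
\begin{alignat*}{2}
  & \mi{Code} && : \Set\\
  & \mi{Val}  && : \mi{Code}\ra\Set\\
  & \mi{prod} && : (\mathbb{N}\ra\mi{Code})\ra\mi{Code}\\
  & \mi{decode} && : \mi{Val}\,(\mi{prod}\,b) = ((n:\mathbb{N})\ra\mi{Val}\,(b\,n))
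\end{alignat*}

Existing results cover finitary signatures with sort equations
\cite{thesis,twosorts}, and infinitary signatures without them \cite{kk,thesis}.
The obstacle to combining the two is identified in \cite{kk}. The type
$A\ra\top$ is only isomorphic to $\top$, and functions into a $\Sigma$-type are
only isomorphic to pairs of functions. This leads to a semantics in which every
part of a signature is invariant under isomorphism, and sort equations are not.
The combination is posed as an open problem in \cite[Section 8]{kk}.

Our approach is to let the universe in which sorts are interpreted vary. All
signatures below may have large and infinitary constructors and recursive
equations. We obtain the following.

\begin{enumerate}
\item \textbf{Term algebras for all signatures.} With arbitrary sort equations,
  the term algebra lives in a universe of syntactic sorts, and has unique
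  eliminators into every universe (Theorem~\ref{thm:term}).
\item \textbf{Initial algebras in $\Set$ for neutral equations.} If all sort
  equations are neutral, there is an algebra in $\Set$ which is initial and
  supports induction at all higher levels (Theorem~\ref{thm:neutral}). Like the
  previous result, this needs only the assumption made in \cite{kk}.
\item \textbf{Strict semantics in one universe.} With propositional
  extensionality, there is a universe containing copies of all types of a given
  level, in which \emph{every} signature has a finitely complete CwF of
  algebras with an initial object (Theorems~\ref{thm:semantics}
  and~\ref{thm:single}). No isofibrations are needed.
\item \textbf{Arbitrary equations in $\Set$.} In the set-theoretic model with
  Aczel's encoding of functions, both the semantics and the existence theorem
  hold in $\Set$ for all signatures, at the level of the signature itself
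  (Theorem~\ref{thm:trace}). In another model, the existence theorem fails even
  for a signature which has algebras (Theorem~\ref{thm:fail}). So (2) cannot be
  proved without some restriction on equations, nor can (3) be proved for
  $\Set$.
\end{enumerate}

The idea behind (3) and (4) is to represent sorts as subsets of one lattice,
which encodes both tuples and pairs of its own elements. We choose the two
encodings so that they commute. Then the isomorphisms mentioned above become
equalities.

\subsection{Outline of the Paper}

Sections~\ref{sec:meta} and~\ref{sec:sig} fix the metatheory and the signatures.
Section~\ref{sec:alg} defines algebras in a universe, and Section~\ref{sec:sem}
gives the strict semantics. Initial algebras are constructed in
Section~\ref{sec:term}, and set-theoretic models are studied in
Section~\ref{sec:sets}. Sections~\ref{sec:related} and~\ref{sec:concl} cover
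related work and remaining questions.

\section{Metatheory}\label{sec:meta}

Except in Section~\ref{sec:sets}, we work in the theory cETT of \cite{kk}. This
is extensional type theory with cumulative predicative universes $\Set_i$, where
levels are quantified externally. We use finite types, $\mathbb{N}$ and lists.
Existence always means that a witness is given.

An \emph{flCwF} is a CwF with $\Sigma$-types, extensional identity types, and
constant families $\K\,\Delta:\Ty\,\Gamma$ with
$\Tm\,\Gamma\,(\K\,\Delta)\cong\Sub\,\Gamma\,\Delta$. Its underlying category is
finitely complete.

\textbf{Assumption.} As in \cite{kk}, we assume for each $j$ that the theory of
signatures \emph{without} sort equations, with external types in $\Set_j$, has a
model in $\Set_{j+1}$ which supports induction at all levels $k\geq j+1$.

We use two results from that paper.
\begin{itemize}
\item[(K1)] A context $\Gamma$ of an flCwF is initial if and only if every type
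  over $\Gamma$ has a term \cite[Theorem 1]{kk}.
\item[(K2)] Under the Assumption, every signature without sort equations, with
  external types in $\Set_j$, has an algebra in $\Set_{j+1}$ which is initial
  and supports induction at all levels $k\geq j+1$ \cite[Theorem 4]{kk}.
\end{itemize}

By \emph{propositional extensionality} we mean that for each $i$ there is a
universe $\Prop_i$ of propositions which represents every subsingleton in
$\Set_i$, and in which equivalent propositions are equal. We assume this only
where we say so.

\section{QIIT Signatures with Sort Equations}\label{sec:sig}

We fix a level $j$, and call elements of $\Set_j$ \emph{external types}.

\begin{definition}[Theory of signatures]
A model is a CwF, with the notation $\bullet$, $\ext$, $\ms p$, $\ms q$ for
empty context, extension and projections, which has the following structure,
stable under substitution.
\begin{itemize}
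\item A type $\U$, and a type $\El\,a$ for each $a:\Tm\,\Gamma\,\U$.
\item Types $\Pi\,a\,B$ for $B:\Ty\,(\Gamma\ext\El\,a)$, with a bijection
  $\ms{app}:\Tm\,\Gamma\,(\Pi\,a\,B)\cong\Tm\,(\Gamma\ext\El\,a)\,B$, whose
  inverse is $\ms{lam}$. We write $t\at u$ for $(\ms{app}\,t)[\id,u]$.
\item Types $\Pie A\,B$ for external $A$ and $B:A\ra\Ty\,\Gamma$, with a
  bijection $\appe$ from their terms to $(x:A)\ra\Tm\,\Gamma\,(B\,x)$.
\item Terms $\Piinf A\,b$ of $\U$ for external $A$ and
  $b:A\ra\Tm\,\Gamma\,\U$, with a bijection $\appinf$ from terms of
  $\El\,(\Piinf A\,b)$ to $(x:A)\ra\Tm\,\Gamma\,(\El\,(b\,x))$, whose inverse
  is $\laminf$.
\item Terms $\Id\,a\,t\,u$ of $\U$ for $t,u:\Tm\,\Gamma\,(\El\,a)$, with
  $\Tm\,\Gamma\,(\El\,(\Id\,a\,t\,u))\cong(t=u)$.
\item \textbf{Sort equations}: types $\Eq\,a\,b$ for all
  $a,b:\Tm\,\Gamma\,\U$, with $\Tm\,\Gamma\,(\Eq\,a\,b)\cong(a=b)$.
\end{itemize}
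\end{definition}

Without the last item, this is the theory of \cite{kk}. The last item adds a
type former, reflexivity, and equations between elements of $\Ty$ and of $\Tm$.
Hence these models are themselves described by a signature at level $j+1$
without sort equations. By (K2) there is an initial model $\syn$ in
$\Set_{j+2}$, with induction at all higher levels. A \emph{signature} is a
context of $\syn$.

\begin{definition}[Neutral signatures]
We define three inductive proposition-valued predicates on $\syn$.
\emph{Neutral terms} are generated from $\ms q$ by $t\mapsto t[\ms p]$,
$t\mapsto t\at u$ and $t\mapsto\appe\,t\,x$, for arbitrary $u$ and $x$.
\emph{Admissible types} are generated by $\Pi$ and $\Pie$ from $\U$, from
$\El\,a$ with arbitrary $a$, and from $\Eq\,a\,b$ with neutral $a$ and $b$. A
signature is \emph{neutral} if all of its entries are admissible.
\end{definition}

The domains of $\Pi$ are unrestricted here, so a neutral sort equation may have
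infinitely many premises, including equations. The types generated without
$\Eq$ are closed under substitution. It follows by induction that every
signature of \cite{kk} is neutral.

\section{Algebras in a Universe}\label{sec:alg}

\subsection{Algebras, Displayed Algebras and Sections}

\begin{definition}[Universe]
A universe $\cU$ has a type $|\cU|$ of codes, a type $\el c$ for each code $c$,
and code formers $\pi$ and $\iota$ with bijections
\[
  \el{\pi\,A\,b}\cong((x:A)\ra\el{b\,x})
  \qquad\qquad
  \el{\iota\,c\,y\,z}\cong(y=z).
\]
Here $A$ is external, $b:A\ra|\cU|$ and $y,z:\el c$. We write $f\cdot x$ for
application through the first bijection. Each $\Set_k$ with $k\geq j$ is a
universe, with its own function and identity types.
\end{definition}

Fix universes $\cU$ and $\cV$, of any sizes. For a context $\Gamma$ we define the
type $\Gamma^\A$ of \emph{algebras} in $\cU$, the type $\Gamma^\D\,\gamma$ of
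\emph{displayed algebras} in $\cV$ over $\gamma$, and the type
$\Gamma^\S\,\gamma\,d$ of \emph{sections} of $d$. These are iterated
$\Sigma$-types, and substitutions act as functions on them. In an environment
$(\gamma,d,s)$, a term $t$ of type $B$ yields
\[
  t^\A:B^\A\qquad t^\D:B^\D\,t^\A\qquad t^\S:B^\S\,t^\A\,t^\D.
\]
We leave the environment implicit, and show its extensions as subscripts.
\begin{align*}
  \U^\A &:= |\cU| &
  (\El\,a)^\A &:= \el{a^\A}\\
  \U^\D\,c &:= \el c\ra|\cV| &
  (\El\,a)^\D\,x &:= \el{a^\D\,x}\\
  \U^\S\,c\,c' &:= (x:\el c)\ra\el{c'\,x} &
  (\El\,a)^\S\,x\,x' &:= (a^\S\,x=x')
\end{align*}
\begin{align*}
  (\Pi\,a\,B)^\A &:= (x:\el{a^\A})\ra B^\A_x\\
  (\Pi\,a\,B)^\D\,f &:= (x:\el{a^\A})(x':\el{a^\D\,x})\ra B^\D_{x,x'}\,(f\,x)\\
  (\Pi\,a\,B)^\S\,f\,f' &:= (x:\el{a^\A})\ra
     B^\S_{x,\,a^\S x,\,\refl}\,(f\,x)\,(f'\,x\,(a^\S\,x))\\
  (\Piinf A\,b)^\A &:= \pi\,A\,(\lambda x.\,(b\,x)^\A)\\
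  (\Piinf A\,b)^\D\,f &:= \pi\,A\,(\lambda x.\,(b\,x)^\D\,(f\cdot x))\\
  ((\Piinf A\,b)^\S\,f)\cdot x &:= (b\,x)^\S\,(f\cdot x)\\
  (\Id\,a\,t\,u)^\A &:= \iota\,a^\A\,t^\A\,u^\A\\
  (\Id\,a\,t\,u)^\D\,e &:= \iota\,(a^\D\,t^\A)\,t^\D\,u^\D
\end{align*}
The element $(\Id\,a\,t\,u)^\S\,e$ is given by
$t^\D=a^\S\,t^\A=a^\S\,u^\A=u^\D$. The three interpretations of $\Pie$ are
pointwise products. Those of $\Eq\,a\,b$ are the strict equalities $a^\A=b^\A$,
$a^\D=b^\D$ and $a^\S=b^\S$.

Each layer, together with the preceding ones, is a model. Substitution laws hold
by unfolding. The operations $\ms{app}$ and $\ms{lam}$ are uncurrying and
currying, where for $\S$ we contract the singleton $(x')\times(a^\S x=x')$. The
operations $\appinf$ and $\laminf$ come from the bijections of the universes. A
term of $\El\,(\Id\,a\,t\,u)$ or $\Eq\,a\,b$ identifies the two sides in every
layer, which validates reflection. For $\cU=\cV=\Set_k$ and signatures without
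$\Eq$, we recover the notions of \cite{kk}.

An algebra $\delta$ in $\cV$ gives a constant displayed algebra $\K\,\delta$ over
any $\gamma$. It is defined by induction: $\K\,c:=\lambda\_.\,c$ at $\U$, the
identity at $\El$, $\K\,f:=\lambda x\,x'.\,\K\,(f\,x')$ at $\Pi$, pointwise at
$\Pie$, and congruence at $\Eq$. The clauses above give the required equations
$t^\D\,(\K\,\delta)=\K\,(t^\A\,\delta)$. A \emph{homomorphism} from $\gamma$ to
$\delta$ is a section of $\K\,\delta$. This unfolds to functions between sorts
which preserve constructors and agree on equated sorts.

\begin{definition}
An algebra $\gamma$ has \emph{unique eliminators into $\cV$} if every displayed
algebra in $\cV$ over $\gamma$ has exactly one section.
\end{definition}

Such an algebra supports induction, with computation rules given by the
equations in $\Gamma^\S$. It also has exactly one homomorphism to each algebra
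in $\cV$.

\subsection{Change of Universe}

\begin{definition}
A \emph{realization} $F:\cU\ra\cW$ is a function on codes with bijections
$\varphi_c:\el c\cong\el{F\,c}$, such that
\begin{gather*}
  F\,(\pi\,A\,b)=\pi\,A\,(F\circ b)\qquad
  (\varphi\,f)\cdot x=\varphi\,(f\cdot x)\\
  F\,(\iota\,c\,y\,z)=\iota\,(F\,c)\,(\varphi\,y)\,(\varphi\,z).
\end{gather*}
\end{definition}

For example, the inclusions $\Set_k\ra\Set_l$ are realizations.

\begin{lemma}\label{lem:transport}
A realization $F$ sends each algebra $\gamma$ in $\cU$ to an algebra $F_*\gamma$
in $\cW$. For every $\cV$, the algebra $\gamma$ has unique eliminators into
$\cV$ if and only if $F_*\gamma$ does.
\end{lemma}
\begin{proof}
By induction on $\syn$ we define the map $F_*$ on algebras, together with
bijections, also written $F_*$,
\[
  \Gamma^\D\,\gamma\cong\Gamma^\D\,(F_*\gamma)\qquad\qquad
  \Gamma^\S\,\gamma\,d\cong\Gamma^\S\,(F_*\gamma)\,(F_*d).
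\]
For types we define the same data fiberwise. For substitutions and terms we show
that their three interpretations commute with these maps.

On contexts the maps are componentwise. At $\U$, the first map is $F$, and the
other two are precomposition with $\varphi^{-1}$. At $\El\,a$, the first map is
$\varphi$, and the other two are identities, which is well-typed by the
hypothesis for $a$. At $\Pi\,a\,B$ we put
\[
  (F_*f)\,(\varphi\,x):=F_*(f\,x)\qquad\qquad
  (F_*f')\,(\varphi\,x)\,x':=F_*(f'\,x\,x'),
\]
and use the first formula for sections too. In the last two layers this is a
product of bijections, reindexed along $\varphi$, so it is a bijection. At
$\Pie$ the maps are pointwise. At $\Eq$ the first map is congruence of $F$. In
the other layers the two equations are equivalent, since precomposition with
$\varphi^{-1}$ is injective.

These clauses are stable under substitution. Commutation with $\Piinf$,
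$\appinf$, $\laminf$ and $\Id$ follows from the three equations of a
realization. For the other formers it holds by unfolding or by uniqueness of
proofs. The two bijections give the claim about eliminators.
\end{proof}

We call two algebras \emph{copies} of each other if they are the images of one
algebra under two realizations. Neutral signatures allow copying even when we
have no realization between the given universes.

\begin{lemma}\label{lem:copy}
Suppose that for each code $c$ of $\cU$ we have a code $w_c$ of $\cW$ and a
bijection $\psi_c:\el c\cong\el{w_c}$. Then every algebra in $\cU$ of a neutral
signature has a copy in $\cW$.
\end{lemma}
\begin{proof}
Let $\cG$ be the universe whose codes are triples $(c,w,\psi)$ with
$\psi:\el c\cong\el w$, decoded as $\el c$. Its formers act componentwise on $c$
and $w$, with the induced bijections. The two projections are realizations
$P:\cG\ra\cU$ and $Q:\cG\ra\cW$, and $P$ is the identity on elements. Put
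$G\,c:=(c,w_c,\psi_c)$.

By induction on $\syn$, we define which elements of $\Gamma^\A$ and $B^\A$ in
$\cG$ are \emph{pure}. A code $g$ is pure if $g=G\,(P\,g)$. At $\El$ and $\Eq$
everything is pure. A function at $\Pi$ or $\Pie$ is pure if all its values are,
and an algebra is pure if all its entries are. At $B[\sigma]$ we use the
predicate of $B$. We require nothing of substitutions and terms, and the
equations between types are respected by unfolding. By induction on neutrality,
a neutral term takes a pure value in any pure algebra.

Let $\gamma'$ be pure and $B$ admissible. We claim that each element of
$B^\A\,(P_*\gamma')$ has a unique pure preimage in $B^\A\,\gamma'$. At $\U$ the
preimage of $c$ is $G\,c$, and at $\El\,a$ the map $P_*$ is the identity. At
$\Pi$ and $\Pie$ we lift pointwise, noting for $\Pi$ that each $(\gamma',x)$ is
pure. At $\Eq\,a\,b$ the terms $a$ and $b$ are neutral, so
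\[
  a^\A\,\gamma'=G\,(a^\A\,(P_*\gamma'))=G\,(b^\A\,(P_*\gamma'))=b^\A\,\gamma'.
\]
Applying the claim entry by entry, every algebra $\gamma$ of a neutral signature
is $P_*\gamma'$ for a unique pure $\gamma'$. The required copy is $Q_*\gamma'$.
\end{proof}

\section{Semantics}\label{sec:sem}

\subsection{Domains and Strict Universes}

Fix a level $m\geq j$.

\begin{definition}[Domain]
A domain is a poset $D$ with joins of families indexed by types in $\Set_m$,
together with join-preserving maps $\inn_a,\out_a:D\ra D$ for each external $A$
and $a:A$, such that for $a,b:A$
\[
  \out_a\,(\inn_b\,x)=\textstyle\bigvee_{\_\,:\,a=b}x.
\]
We write $0$ for the empty join, and $\tup\,f:=\bigvee_{a:A}\inn_a\,(f\,a)$ for
$f:A\ra D$. An \emph{embedding} of domains is an injection which preserves $0$
and $\tup$. A \emph{pairing} on $D$ is an embedding $\pr{-,-}:D\times D\ra D$.
\end{definition}

Products of domains are formed pointwise. We have $\out_a\,(\tup\,f)=f\,a$, so
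$\tup$ is injective for each $A$. In a domain with pairing,
\begin{equation}\label{eq:inter}
  \tup\,(\lambda\_.\,0)=0\qquad \pr{0,0}=0\qquad
  \tup\,(\lambda a.\,\pr{f\,a,g\,a})=\pr{\tup\,f,\tup\,g}.
\end{equation}

\begin{definition}
A universe \emph{over} a domain $D$ has injections $\emb_c:\el c\ra D$ such that
\begin{equation}\label{eq:over}
  \emb_{\pi A b}\,f=\tup\,(\lambda x.\,\emb_{b\,x}\,(f\cdot x))
  \qquad\qquad \emb_{\iota\,c\,y\,z}\,e=0.
\end{equation}
It is \emph{extensional} if codes with the same image in $D$ are equal. We then
identify codes and elements with their images. An extensional universe is
\emph{strict} if $D$ has a pairing, $\{0\}$ is a code, and
$\{\pr{x,y}\mid x\in X,\ y\in Y\,x\}$ is a code for every code $X$ and every
family of codes $Y$ over $X$.
\end{definition}

In an extensional universe we thus have
\begin{equation}\label{eq:subsets}
  \pi\,A\,X=\{\tup\,f\mid f\,a\in X\,a\text{ for all }a\}\qquad
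  \iota\,X\,y\,z=\{0\mid y=z\}.
\end{equation}

\begin{lemma}\label{lem:image}
Let $\cU$ be a universe over $D'$, let $\cW$ be extensional over $D$, and let
$e:D'\ra D$ be an embedding. If the image of each $e\circ\emb_c$ is a code
$F\,c$ of $\cW$, then $F$ is a realization.
\end{lemma}
\begin{proof}
Take $\varphi_c:=e\circ\emb_c$. By \eqref{eq:over}, we have
$\varphi\,f=\tup\,(\lambda x.\,\varphi\,(f\cdot x))$, and $\varphi$ sends
elements of identity codes to $0$. So $\varphi$ commutes with application, and
by \eqref{eq:subsets} both equations on codes are equalities of subsets.
\end{proof}

\subsection{Contexts, Types and Sort Equations}

Fix a strict universe $\cW$. It gives an flCwF $\mathbf W$ whose contexts are
codes, whose types are families of codes, and whose substitutions and terms are
functions and dependent functions. The empty context is $\{0\}$. Context
extension and $\Sigma$ use the pairing, $\K$ forms constant families, and $\Id$
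is pointwise $\iota$.

We now build a model of the theory of signatures. Its contexts are flCwFs at a
level large enough to contain $\mathbf W$ and the external types. Substitutions
are \emph{strict} morphisms, types are displayed flCwFs, and terms are
\emph{strict} sections. Context extension forms total flCwFs. This is the CwF of
algebras of the finitary signature of flCwFs \cite{kka}. The clauses for $\U$,
$\El$ and $\Pi$ follow the finitary semantics \cite{kka,thesis}, with
$\mathbf W$ in place of sets.

We interpret $\U$ as the constant displayed flCwF $\mathbf W$, so terms of $\U$
over $\mathbf C$ are strict morphisms $a:\mathbf C\ra\mathbf W$. In the rest of
this section, $\Gamma$, $\sigma$, $A$ and $r$ range over contexts,
substitutions, types and terms of $\mathbf C$.

The four components of $\Eq\,a\,b$ are the propositions $a\,\Gamma=b\,\Gamma$,
$a\,\sigma=b\,\sigma$, $a\,A=b\,A$ and $a\,r=b\,r$. They are closed under the
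flCwF operations because $a$ and $b$ are strict. A section exists exactly when
$a=b$, and is then unique. We interpret $\Pie$ by products of displayed flCwFs.

\subsection{Elements of the Universe}

In $\El\,a$, a context over $\Gamma$ is an element $x\in a\,\Gamma$, and a type
over $A$ in context $x$ is an element $y\in a\,A\,x$. A substitution from $x$ to
$x'$ over $\sigma$ is a proof of $a\,\sigma\,x=x'$. A term of $y$ over $r$ is a
proof of $a\,r\,x=y$. We set
\begin{gather*}
  \bullet:=0\qquad x\ext y:=\pr{x,y}\qquad y[\_]:=y\\
  \Sigma\,y\,z:=\pr{y,z}\qquad \K\,x:=x\qquad \Id\,\_\,\_:=0.
\end{gather*}
In the last clause, the two displayed terms give $a\,r\,x=y=a\,r'\,x$, so $0$
lies in the required code. The substitution and term formers exist because $a$
preserves them. Equations between types hold since substitution acts trivially,
and the remaining equations are between proofs.

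\subsection{Inductive Function Space}

Let $B$ be displayed over $\mathbf C\ext\El\,a$. Marking displayed components
with a bar, we define $\Pi\,a\,B$ by
\begin{align*}
  \Con\,\Gamma &:= (x\in a\,\Gamma)\ra\Con_B\,(\Gamma,x)\\
  \Sub\,\bar\Gamma\,\bar\Delta\,\sigma &:= (x\in a\,\Gamma)\ra
     \Sub_B\,(\bar\Gamma\,x)\,(\bar\Delta\,(a\,\sigma\,x))\,(\sigma,\refl)\\
  \Ty\,\bar\Gamma\,A &:= (x\in a\,\Gamma)(y\in a\,A\,x)\ra
     \Ty_B\,(\bar\Gamma\,x)\,(A,y)\\
  \Tm\,\bar\Gamma\,\bar A\,r &:= (x\in a\,\Gamma)\ra
     \Tm_B\,(\bar\Gamma\,x)\,(\bar A\,x\,(a\,r\,x))\,(r,\refl).
\end{align*}
Since $a$ is strict, the following clauses cover all arguments.
\begin{align*}
  \bullet\,0 &:= \bullet &
  (\bar\Gamma\ext\bar A)\,\pr{x,y} &:= \bar\Gamma\,x\ext\bar A\,x\,y\\
  (\K\,\bar\Delta)\,x\,y &:= \K\,(\bar\Delta\,y) &
  (\Sigma\,\bar A\,\bar C)\,x\,\pr{y,z} &:=
     \Sigma\,(\bar A\,x\,y)\,(\bar C\,\pr{x,y}\,z)\\
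  (\Id\,\bar r\,\bar r')\,x\,0 &:= \Id\,(\bar r\,x)\,(\bar r'\,x) &
  \bar A[\bar\sigma]\,x\,y &:= (\bar A\,(a\,\sigma\,x)\,y)[\bar\sigma\,x]
\end{align*}
For $\Id$, the presence of the argument $0$ says that $a\,r\,x=a\,r'\,x$, so the
two terms have the same type. Composition is
$(\bar\sigma\circ\bar\delta)\,x:=\bar\sigma\,(a\,\delta\,x)\circ\bar\delta\,x$,
and term substitution is
$\bar r[\bar\sigma]\,x:=(\bar r\,(a\,\sigma\,x))[\bar\sigma\,x]$. Every other
former applies the former of $B$ at each argument. Each flCwF equation,
evaluated at its arguments, becomes the same equation in $B$.

After contracting the singletons in the substitutions and terms of $\El\,a$, a
section of $B$ is a section of $\Pi\,a\,B$ in uncurried form. By the clauses
above, the two sets of preservation conditions agree. This gives $\ms{app}$ and
$\ms{lam}$.

\subsection{Infinitary Function Space and Identity}

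These are the two formers which are weak in \cite{kk}. For an external type $J$,
define $\pi_J:\mathbf W^J\ra\mathbf W$ on contexts, types and substitutions by
\begin{gather*}
  \pi_J\,X:=\pi\,J\,X\qquad
  \pi_J\,Y\,(\tup\,f):=\pi\,J\,(\lambda i.\,Y_i\,(f\,i))\\
  \pi_J\,h\,(\tup\,f):=\tup\,(\lambda i.\,h_i\,(f\,i)),
\end{gather*}
and on terms by the last formula. This preserves identities, composition,
substitution and $\K$ by unfolding. By \eqref{eq:inter} and
\eqref{eq:subsets}, we have equalities of codes
\begin{align*}
  \pi\,J\,(\lambda\_.\,\{0\}) &= \{0\}\\
  \pi\,J\,(\lambda i.\,X_i\ext Y_i) &=
    \{\pr{\tup\,f,\tup\,g}\mid f\,i\in X_i,\ g\,i\in Y_i\,(f\,i)\}
    =\pi_J\,X\ext\pi_J\,Y\\
  \pi\,J\,(\lambda i.\,\{0\mid f\,i=g\,i\}) &= \{0\mid\tup\,f=\tup\,g\}.
\end{align*}
So $\pi_J$ preserves $\bullet$, $\ext$, $\Sigma$ and $\Id$ strictly. By
\eqref{eq:inter} it also preserves pairs, projections and reflexivity. Hence it
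is a strict morphism, and we interpret $\Piinf J\,b$ as the composite of
$(b\,i)_i:\mathbf C\ra\mathbf W^J$ with $\pi_J$. The structure of $\El$ uses
only $0$ and pairing, so $\tup$ is an isomorphism of displayed flCwFs from the
product of the $\El\,(b\,i)$ to $\El\,(\Piinf J\,b)$. This gives $\laminf$ and
$\appinf$.

For sections $t,u$ of $\El\,a$, put
\[
  (\Id\,a\,t\,u)\,\Gamma:=\{0\mid t\,\Gamma=u\,\Gamma\}\qquad
  (\Id\,a\,t\,u)\,A\,0:=\{0\mid t\,A=u\,A\}.
\]
Substitutions and terms are sent to the function with value $0$. This is
well-defined, as $t\,\Delta=a\,\sigma\,(t\,\Gamma)$ for
$\sigma:\Sub\,\Gamma\,\Delta$ and $t\,A=a\,r\,(t\,\Gamma)$ for
$r:\Tm\,\Gamma\,A$, and likewise for $u$. We check strictness.
\begin{itemize}
\item Type substitution and $\K$ are preserved since $t\,(A[\sigma])=t\,A$ and
  $t\,(\K\,\Delta)=t\,\Delta$.
\item For $\bullet$ and $\Id$, both $t$ and $u$ return $0$, so both sides of the
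  preservation equation are $\{0\}$.
\item For $\ext$ and $\Sigma$, both $t$ and $u$ return pairs. Two pairs are
  equal exactly when their components are, and $\pr{0,0}=0$, so both sides are
  the same subset of $\{0\}$.
\end{itemize}
Substitution and term formers are preserved because all elements involved are
$0$. A section of $\El\,(\Id\,a\,t\,u)$ exists exactly when $t$ and $u$ agree on
contexts and types, that is, when $t=u$, and it is then unique.

\begin{theorem}[Strict semantics]\label{thm:semantics}
In a strict universe, the algebras, homomorphisms, displayed algebras and
sections of any signature form an flCwF, and substitutions between signatures
act as strict morphisms. An algebra is initial if and only if it supports
induction.
\end{theorem}
\begin{proof}
All constructions above commute with precomposition by strict morphisms, so they
form a model. Their actions on contexts, types and terms, and their constant
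families, are given by the clauses for $\A$, $\D$, $\S$ and $\K$ in
Section~\ref{sec:alg}. By initiality of $\syn$, the flCwF which interprets a
signature therefore has these components. Its substitutions from $\gamma$ to
$\delta$ correspond to terms of $\K\,\delta$, which are homomorphisms. The last
claim is (K1).
\end{proof}

\section{Term Models of QIITs}\label{sec:term}

\subsection{Syntax over a Domain}

To move a term algebra into a strict universe, we need its sorts to embed in a
domain. We generate the domain together with the terms.

\begin{definition}
The \emph{extended theory of signatures} has an additional type $\Dom$, a domain
structure on each $\Tm\,\Gamma\,\Dom$, and injections
$\emb:\Tm\,\Gamma\,(\El\,a)\ra\Tm\,\Gamma\,\Dom$ which satisfy \eqref{eq:over}
for $\Piinf$ and $\Id$. All of this is stable under substitution.
\end{definition}

Reading $x\leq y$ as $x\vee y=y$, each new axiom is an equation with equational
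premises. So (K2) provides an initial model $\syn^+$ of the extended theory.

If $\cU$ and $\cV$ are universes over domains $D$ and $D'$, the interpretations
of Section~\ref{sec:alg} extend to $\syn^+$. We put $\Dom^\A:=D$,
$\Dom^\D\,\_:=D'$ and $\Dom^\S\,\_\,\_:=\top$, and interpret the new operations
by those of $\cU$ and $\cV$. The axioms hold pointwise in the first two layers.
In the third layer, they are equations between proofs. We regard a signature as
a context of $\syn^+$ through the unique morphism $\syn\ra\syn^+$. By
initiality, this does not change its algebras, displayed algebras or sections.

\subsection{Term Algebras}

We treat $\syn$ and $\syn^+$ together. For $\syn$, the clauses about $\Dom$ are
to be dropped. Let $\Omega$ be a context.

\begin{definition}[Term algebra]
The \emph{syntactic universe} $\cU_\Omega$ has codes $\Tm\,\Omega\,\U$, decoding
$\el c:=\Tm\,\Omega\,(\El\,c)$, and formers $\Piinf$ and $\Id$. For $\syn^+$, it
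is a universe over the domain $D_\Omega:=\Tm\,\Omega\,\Dom$.

We take algebras in $\cU_\Omega$. For $\nu:\Sub\,\Omega\,\Gamma$ and
$t:\Tm\,\Omega\,(B[\nu])$, we define $\T\,\nu:\Gamma^\A$ and
$\T_B\,\nu\,t:B^\A\,(\T\,\nu)$ by induction on $\Gamma$ and $B$. At the same
time, for substitutions $\sigma$ and terms $u$ we prove
\begin{equation}\label{eq:T}
  \sigma^\A\,(\T\,\nu)=\T\,(\sigma\circ\nu)\qquad\qquad
  u^\A\,(\T\,\nu)=\T_B\,\nu\,(u[\nu]).
\end{equation}
The empty context is trivial, and the other clauses are
\begin{align*}
  \T\,(\nu,t) &:= (\T\,\nu,\ \T_B\,\nu\,t) &
  \T_{\Pi\,a\,B}\,\nu\,t &:= \lambda x.\,\T_B\,(\nu,x)\,(t\at x)\\
  \T_{B[\sigma]}\,\nu\,t &:= \T_B\,(\sigma\circ\nu)\,t &
  \T_{\Pie A\,B}\,\nu\,t &:= \lambda x.\,\T_{B\,x}\,\nu\,(\appe\,t\,x)\\
  \T_{\Eq\,a\,b}\,\nu\,t &:= \refl &
  \T_B\,\nu\,t &:= t\quad\text{for }B=\U,\ \El\,a,\ \Dom.
\end{align*}
The \emph{term algebra} is $\omega:=\T\,\id$.
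\end{definition}

The clauses are well-typed because \eqref{eq:T} gives $a^\A\,(\T\,\nu)=a[\nu]$,
and because a term of $(\Eq\,a\,b)[\nu]$ gives $a[\nu]=b[\nu]$. They respect the
equations between types by unfolding. Equations between substitutions or terms
need no check, since \eqref{eq:T} is a proposition. For the CwF operations and
for abstraction and application at $\Pi$ and $\Pie$, \eqref{eq:T} follows by
unfolding and $\beta$-conversion. For reflexivity at $\Eq$ it is an equation
between proofs. Every other term former is interpreted in $\cU_\Omega$ by
itself, so \eqref{eq:T} is its substitution law.

Taking $\nu=\id$ in \eqref{eq:T}, we get
\begin{equation}\label{eq:self}
  x^\A\,\omega=x\qquad\text{for every term $x$ of type $\U$ or $\El\,c$ in
  $\Omega$.}
\end{equation}

\subsection{Term Algebras Have Unique Eliminators}

\begin{theorem}\label{thm:term}
The term algebra of a context of $\syn$ has unique eliminators into every
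universe. The term algebra of a context of $\syn^+$ has unique eliminators into
every universe over a domain.
\end{theorem}
\begin{proof}
Let $d:\Omega^\D\,\omega$. For $\nu$ and $t$ as above, we define by induction
\[
  \E\,\nu:\Gamma^\S\,(\nu^\A\,\omega)\,(\nu^\D\,d)\qquad
  \E_B\,\nu\,t:B^\S\,(\E\,\nu)\,(t^\A\,\omega)\,(t^\D\,d),
\]
such that $\sigma^\S\,(\E\,\nu)=\E\,(\sigma\circ\nu)$ and
$u^\S\,(\E\,\nu)=\E_B\,\nu\,(u[\nu])$. At the universe we put
\[
  \E_\U\,\nu\,c:=\lambda x.\,x^\D\,d,
\]
which is well-typed by \eqref{eq:self}. The hypothesis for a term $a$ of $\U$
then reads
\begin{equation}\label{eq:E}
  a^\S\,(\E\,\nu)\,x=x^\D\,d\qquad\text{for all }x:\Tm\,\Omega\,(\El\,(a[\nu])).
\end{equation}
At $\El\,a$, we have to provide exactly \eqref{eq:E} for $x=t$. At $\Eq\,a\,b$,
we have $a[\nu]=b[\nu]$, so \eqref{eq:E} for $a$ and for $b$ gives
$a^\S\,(\E\,\nu)=b^\S\,(\E\,\nu)$. At $\Dom$ there is nothing to provide. The
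clauses for contexts, $B[\sigma]$, $\Pi$ and $\Pie$ are those of $\T$, with $\E$
in its place. The one for $\Pi$ is well-typed because, by \eqref{eq:self} and
\eqref{eq:E},
\[
  (t\at x)^\A\,\omega=t^\A\,\omega\,x\qquad\qquad
  (t\at x)^\D\,d=t^\D\,d\,x\,(a^\S\,(\E\,\nu)\,x).
\]

Equations between types, and the obligations for the CwF operations, $\Pi$ and
$\Pie$, hold by unfolding and $\beta$-conversion. For terms of $\El$, $\Eq$ and
$\Dom$, the obligation is an equation between proofs. It remains to show
\eqref{eq:E} for the two formers of codes. For $\Id$, both sides lie in a
subsingleton. For $\Piinf$, the hypothesis for each $b\,x$ gives
\[
  ((\Piinf A\,b)^\S\,(\E\,\nu)\,f)\cdot x
  =(\appinf f\,x)^\D\,d=(f^\D\,d)\cdot x.
\]
Thus $\E\,\id$ is a section of $d$.

Let $s$ be any section of $d$. We show $\nu^\S\,s=\E\,\nu$ and
$t^\S\,s=\E_B\,\nu\,t$ by induction on $\Gamma$ and $B$. At $\U$, for a code $c$
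and a term $x$ of $\El\,c$, the proof $x^\S\,s$ together with \eqref{eq:self}
gives $c^\S\,s\,x=x^\D\,d$, as required. At $\El$, $\Eq$ and $\Dom$ we compare
proofs. At $\Pi\,a\,B$ we have
\[
  t^\S\,s\,x=(t\at x)^\S\,s=\E_B\,(\nu,x)\,(t\at x),
\]
and $\Pie$ is the same with $\appe$. The cases of contexts and $B[\sigma]$ are
immediate from the hypotheses. Hence $s=\id^\S\,s=\E\,\id$.
\end{proof}

\begin{remark}\label{rem:variant}
The proof uses no particular axiom of domains. It applies equally if domains
are given further operations and conditional equations. Also, this proof and
Lemmas~\ref{lem:transport} and~\ref{lem:image} remain valid if external types
and indices of joins range over a smaller collection, provided it contains the
finite types and the identity types of its members.
\end{remark}

\subsection{Initial Algebras}

\begin{theorem}[Neutral signatures]\label{thm:neutral}
Every neutral signature has an algebra in $\Set_{j+2}$ with unique eliminators
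into every universe. In particular, it is initial and supports induction at
every level $k\geq j+2$.
\end{theorem}
\begin{proof}
Take the term algebra from $\syn$. Apply Lemma~\ref{lem:copy} with
$\cW=\Set_{j+2}$ and $w_c=\el c$. By Theorem~\ref{thm:term} and
Lemma~\ref{lem:transport}, the copy has unique eliminators into every universe,
and so does its lift to any $\Set_k$.
\end{proof}

The level here is that of $\syn$. If $\syn$ is postulated in $\Set_{j+1}$, as is
done for the syntax in \cite{kk}, we get an algebra in $\Set_{j+1}$.

\begin{theorem}[All signatures in one universe]\label{thm:single}
Assume propositional extensionality, and let $m=j+2$. For every level $k$ there
is a strict universe $\cW_k$ such that:
\begin{enumerate}
\item Every type in $\Set_k$ is in bijection with a code of $\cW_k$.
\item Every signature has an algebra in $\cW_k$ with unique eliminators into
  every universe over a domain. In particular, this algebra is initial in the
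  flCwF of Theorem~\ref{thm:semantics}, and eliminates into $\cW_l$ for all $l$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $I:=(A:\Set_j)\times A$ and $Z:=(Y:\Set_k)\times Y$. Let $R$ be the type of
predicates on $\ms{List}\,I\times Z$, valued in a sufficiently large $\Prop_n$.
We order $R$ by reverse inclusion, so that joins are intersections. For $a:A$ put
\begin{align*}
  \out_a\,S&:=\{(w,z)\mid((A,a)::w,\,z)\in S\}\\
  \inn_a\,S&:=\{(w,z)\mid\text{for all $w'$, if $w=(A,a)::w'$ then }(w',z)\in S\}.
\end{align*}
Both maps preserve intersections. A pair lies in $\out_a\,(\inn_b\,S)$ exactly
when $a=b$ implies that it lies in $S$. So $R$ is a domain. Each $Y:\Set_k$
injects into $R$ by $y\mapsto\{([\,],(Y,y))\}$.

With $\Omega$ ranging over all signatures, define the domain
\[
  D:=\mathbb{N}\ra\Bigl(R\times\textstyle\prod_\Omega D_\Omega\Bigr).
\]
Its structure is pointwise, so interleaving of sequences is a pairing. Let the
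codes of $\cW_k$ be all predicates on $D$ at a sufficiently large level, each
decoded as its subtype of $D$, with formers given by \eqref{eq:subsets}. By
propositional extensionality this universe is extensional, and it is strict.
Images of injections are predicates, and $R$ injects into $D$, so (1) holds.

Equality of signatures lies in $\Set_m$, so it can index joins. Define
\[
  e:D_\Omega\ra D\qquad\qquad
  e\,x:=\lambda\_.\,\bigl(0,\ \lambda\Omega'.\,
    \textstyle\bigvee_{\_\,:\,\Omega=\Omega'}x\bigr).
\]
This map preserves joins, since joins commute with each other. It preserves each
$\inn_a$, since $\inn_a$ preserves joins. It is injective, since its component at
$\Omega$ is $x$. Hence it is an embedding. Lemma~\ref{lem:image} gives a
realization in $\cW_k$ of the syntactic universe $\cU_\Omega$ of $\syn^+$. By
Theorem~\ref{thm:term} and Lemma~\ref{lem:transport}, the image of the term
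algebra satisfies (2).
\end{proof}

Passing to $\cW_k$ loses no algebras of neutral signatures. By
Lemma~\ref{lem:copy}, each of their algebras in $\Set_k$ has a copy in $\cW_k$.
For $k\geq j+2$, the copy of the algebra of Theorem~\ref{thm:neutral} is initial,
so it is isomorphic to the algebra of Theorem~\ref{thm:single}.

\section{Set-Theoretic Models}\label{sec:sets}

We now ask whether Theorem~\ref{thm:neutral}, for eliminators into the $\Set_k$,
extends to all signatures. We work in ZFC with inaccessible cardinals
$\kappa_0<\kappa_1<\cdots$.

Interpret $\Set_i$ as $V_{\kappa_i}$, subtyping as inclusion, and $x=y$ as
$\{\emptyset\mid x=y\}$. To interpret functions, choose an \emph{encoding}. This
is a pair of operations with $\ms{ap}(\ms{enc}\,f,x)=f(x)$ for every function $f$
and every $x$ in its domain, such that $\ms{enc}$ preserves each $V_{\kappa_i}$.
A function type is interpreted as the set of encodings of the corresponding
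functions. Encodings do not depend on codomains, so the subtyping rules hold.
Each encoding thus gives a model of cETT with excluded middle, choice and
propositional extensionality.

We use the standard fact that a possibly infinitary essentially algebraic
theory has an initial model \cite[Section 3.D]{ar}. This model has no proper
submodel, so it can be taken in $V_\kappa$ when the theory lies in $V_\kappa$
and $\kappa$ is inaccessible. Each theory of signatures in this paper becomes
essentially algebraic when its families are replaced by their total sets. With
(K1), this shows that the Assumption holds for every encoding.

\subsection{The Trace Encoding}

Aczel's \emph{trace encoding} \cite{aczel} is
\[
  \ms{enc}\,f:=\textstyle\bigcup_x\{x\}\times f(x)\qquad\qquad
  \ms{ap}(z,x):=\{t\mid(x,t)\in z\}.
\]
For $k\geq j$, we order $V_{\kappa_k}$ by inclusion, and put
$\inn_a\,z:=\{a\}\times z$ and $\out_a\,z:=\ms{ap}(z,a)$. This is a domain with
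$m=j$, in which $\tup=\ms{enc}$. So in the trace model, $\Set_k$ is an
extensional universe over $V_{\kappa_k}$, where each $\emb$ is an inclusion.

Let $I$ be a set. An \emph{$I$-atom} is a set which is not a pair $(i,t)$ with
$i\in I$. By foundation, every set has a unique expression
\[
  w\cdot t:=(i_1,(i_2,\ldots(i_n,t)))
\]
with $w=i_1\ldots i_n$ a list in $I$ and $t$ an $I$-atom. We write $\out_w$ for
$\out_{i_n}\circ\cdots\circ\out_{i_1}$. The sets
$\atom z:=\{\emptyset,\{z\}\}$ are distinct for distinct $z$. They are atoms,
since no Kuratowski pair contains $\emptyset$.

\begin{lemma}\label{lem:tracestrict}
In the trace model, $\Set_k$ is a strict universe for every $k\geq j$.
\end{lemma}
\begin{proof}
Take $I=V_{\kappa_j}$. With $t$ ranging over $I$-atoms, put
\[
  \pr{x,y}:=\{w\cdot\atom{(0,t)}\mid w\cdot t\in x\}\cup
            \{w\cdot\atom{(1,t)}\mid w\cdot t\in y\}.
\]
This is injective and preserves unions. It changes only atoms, so it commutes
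with every $\inn_a$. Hence it is a pairing on $V_{\kappa_k}$. The required sets
of pairs lie in $V_{\kappa_k}$ by inaccessibility.
\end{proof}

\begin{definition}
Let $I=V_\alpha$ for a limit ordinal $\alpha<\kappa_j$, and let external types
and indices of joins range over elements of $I$. A \emph{trace domain} is a
domain in which $\inn_a$ and $\out_a$ depend only on $a\in I$, together with a
join-preserving map $\hd$, such that $\hd\,(\inn_a\,x)=0$, and such that $x=y$
whenever $\hd\,(\out_w\,x)=\hd\,(\out_w\,y)$ for all lists $w$ in $I$.
\end{definition}

For $k\geq j$, the set $V_{\kappa_k}$ is a trace domain, where $\hd\,x$ is the
set of $I$-atoms in $x$. Indeed, $w\cdot t\in x$ holds exactly when
$t\in\hd\,(\out_w\,x)$.

\begin{lemma}\label{lem:traceembed}
Every trace domain $D\in V_{\kappa_j}$ embeds in $V_{\kappa_j}$.
\end{lemma}
\begin{proof}
With $w$ ranging over lists in $I$, put
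\[
  e\,x:=\{w\cdot\atom y\mid y\in D,\ \hd\,(\out_w\,x)\not\leq y\}.
\]
A join fails to be below $y$ exactly when one of its members does, so $e$
preserves joins. Next consider $e\,(\inn_a\,x)$. The empty list contributes
nothing, since $\hd\,(\inn_a\,x)=0$. Using the external type $\{a,b\}$, we see
that $\out_b\,(\inn_a\,x)$ is $x$ if $b=a$, and $0$ otherwise. So
$e\,(\inn_a\,x)=\{a\}\times e\,x$, and $e$ preserves $\tup$. Finally, suppose
$e\,x=e\,x'$. For each $w$, the elements $\hd\,(\out_w\,x)$ and
$\hd\,(\out_w\,x')$ then have the same upper bounds, so they are equal. Hence
$x=x'$.
\end{proof}

\begin{theorem}[Arbitrary sort equations in $\Set$]\label{thm:trace}
In the trace model, every signature with external types in $\Set_j$ has an flCwF
of algebras in $\Set_k$ for each $k\geq j$. It has an algebra in $\Set_j$ which
is initial and supports induction at every level $k\geq j$.
\end{theorem}
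\begin{proof}
The first claim follows from Lemma~\ref{lem:tracestrict} and
Theorem~\ref{thm:semantics}.

For a limit ordinal $\alpha<\kappa_j$, let $\syn_\alpha$ be the initial model of
the theory of signatures with external types in $V_\alpha$. These models form a
chain with a cocone to $\syn$. Each operation and axiom of the full theory has
fewer than $\kappa_j$ arguments and premises, and is present at all late enough
stages. Since $\kappa_j$ is regular, the colimit of the total sets is a model of
the full theory. By initiality, its morphism to $\syn$ has a section. So a given
signature $\Omega$ is the image of a context $\Omega_0$ of some $\syn_\alpha$. By
initiality of $\syn_\alpha$, the two have the same algebras, displayed algebras
and sections in the $\Set_k$.

Form the extended syntax for this $\alpha$, with trace domains in place of
domains. Its theory lies in $V_{\kappa_j}$, so we can take it in $V_{\kappa_j}$.
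Each $\Set_k$ is a universe over a trace domain. By Theorem~\ref{thm:term} and
Remark~\ref{rem:variant}, the term algebra of $\Omega_0$ has unique eliminators
into every $\Set_k$ with $k\geq j$. Lemma~\ref{lem:traceembed} embeds
$D_{\Omega_0}$ in $V_{\kappa_j}$. The images of all sorts have size less than
$\kappa_j$, so they are elements of $\Set_j$. Lemma~\ref{lem:image} now realizes
$\cU_{\Omega_0}$ in $\Set_j$, and Lemma~\ref{lem:transport} finishes the proof.
\end{proof}

\subsection{Limits of the Results}

\begin{theorem}\label{thm:fail}
For some encoding, there is a signature which has algebras in $\Set_0$, but has
neither an initial algebra nor an algebra supporting induction at any level.
Consequently, the existence of initial algebras in $\Set$ for all signatures is
independent of cETT with the Assumption, even with excluded middle and choice.
\end{theorem}
\begin{proof}
Consider the signature
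\[
  \bullet\ext(X:\U)\ext(e:\Eq\,X\,(\Piinf\,\top\,(\lambda\_.\,X)))
  \ext(x_1\,x_2\,x_3:\El\,X).
\]
Write $g(y):=\{(\ms{tt},y)\}$, and let $P$ be the set of the two ordinals $2$ and
$3$. Neither is of the form $g(y)$. Let $\theta$ swap $p$ with $g(p)$ for
$p\in P$, and fix every other set. Encode a function by applying $\theta$ to its
graph. The sort equation then says $X=\{\theta(g(y))\mid y\in X\}$.

Every subset of $P$ is a solution. Suppose a solution had an element outside $P$,
and take one of least rank. It equals $\theta(g(y))$ for some $y\in X$, and
$y\notin P$. So it equals $g(y)$, and $y$ has smaller rank, which is a
contradiction. Thus in every algebra two of the $x_i$ coincide, while they differ
in some other algebra. No algebra has a homomorphism to every algebra, which
rules out both initiality and induction. Independence follows together with
Theorem~\ref{thm:trace}.
\end{proof}

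Theorem~\ref{thm:term} allows elimination into all universes, while
Theorem~\ref{thm:single} puts all initial algebras in one universe. These two
properties cannot be combined.

\begin{theorem}
In each of the set-theoretic models, there is no universe in which every
signature has an algebra with unique eliminators into all universes.
\end{theorem}
\begin{proof}
Let $1$ be the product $\Piinf$ over the empty type, let
$1':=\Piinf\,\top\,(\lambda\_.\,1)$, and write $\times$ for $\Piinf$ over the
booleans. Suppose that $\cW$ is such a universe. The signature with the single
entry $\Eq\,1\,1'$ has an algebra, so $1=1'$ in $\cW$. Now take the signature
with a sort $X$, elements $x,y:\El\,X$, the sort equation
$\Eq\,(X\times1)\,(X\times1')$, and an equation between the pairs $(x,*)$ and
$(y,*')$, where $*$ and $*'$ are the evident elements. In $\cW$ the two pairs
are formed by the same bijection, so every algebra has $x=y$.

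Let $\cV$ be the universe of sets with functions encoded as graphs, in which
$1\neq1'$. Modify it at one argument: let the code of $2\times1'$ be that of
$2\times1$, with the first projection negated. Then $X=2$, $x=0$, $y=1$ is an
algebra in $\cV$. It receives no homomorphism from an algebra in $\cW$.
\end{proof}

\section{Related Work}\label{sec:related}

The closest work is that of Kov\'acs and Kaposi \cite{kk}. We take from it the
metatheory, the signatures without $\Eq$, and the results (K1) and (K2). The
interpretations $\A$, $\D$ and $\S$, the shape of the strict semantics, and the
method of building algebras and eliminators from terms are due to Kaposi,
Kov\'acs and Altenkirch \cite{kka}, in the finitary case. Kov\'acs's thesis
\cite{thesis} treats finitary signatures with sort equations in Chapter 4, and
infinitary signatures without them in Chapter 5.

Avrillon, Kaposi, Lafont, Najmaei and Rosain \cite{twosorts} reduce generalized
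algebraic theories to theories with a sort of codes and a decoding family. This
removes sort equations, and the original initial model can be recovered. Our
syntactic universe uses the same idea of treating sorts as codes. Their
operations are finitary, so their codes need not be closed under infinitary
products. Realizing that closure strictly is the main problem here. Almeida
\cite{almeida} compares strict and weak morphisms of generalized algebraic
theories, and proves strictification for retracts of theories without sort
equations.

The trace encoding is Aczel's \cite{aczel}. It is used in the model of Lee and
Werner \cite{lw}, which underlies the model of Timany and Sozeau \cite{ts} that
justifies cumulativity in cETT. Paulson \cite{paulson} uses such variant
functions to solve recursive equations between sets strictly, and so obtains
final coalgebras in ZF. His pairs are binary tuples, whereas our pairing acts on
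atoms in order to commute with tuples. Encoding powers of a lattice inside the
lattice follows the tradition of Scott's universal domains \cite{scott}.

Lumsdaine and Shulman \cite{ls} show that some infinitary quotient inductive
types cannot be proved to exist in ZF, relative to large cardinals. Fiore, Pitts
and Steenkamp \cite{fps} construct a class of them from a weak choice principle.
These results concern the kind of existence assumption that we take unchanged
from \cite{kk}.

\section{Conclusions and Further Work}\label{sec:concl}

Sort equations can be combined with infinitary constructors and recursive
equations. Equations between declared sorts require no new assumption for the
existence of initial algebras. Arbitrary sort equations have strict semantics and
initial algebras in suitable universes. Whether $\Set$ is such a universe depends
on how functions are represented.

Some questions remain. We do not know whether Theorem~\ref{thm:single} needs
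propositional extensionality. The proof of Theorem~\ref{thm:trace} is classical,
and we have no constructive model in which $\Set$ itself has that property.
Finally, $\Eq$ is a type and not a code, so sort equations cannot be premises of
constructors. Allowing this would require a different notion of homomorphism,
since functions between sorts need not preserve equalities of sorts.

\end{document}
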